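\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\MP}{\mathcal{MP}}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\rsum}{rsum}

\begin{document}

\title{Multiparking Functions, Deletion--Contraction, and the Tutte Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $G$-multiparking functions of a graph $G$ generalize parking functions in the way that spanning forests generalize trees. Kosti\'c and Yan proved that, for connected $G$, their generating function by number of roots and reversed sum is $x\,t_G(1+x,y)$, where $t_G$ is the Tutte polynomial. We prove this theorem directly from the definitions, by deleting and contracting an edge at the least vertex. The proof has one lemma. It needs no burning algorithm, graph search, spanning forest or edge activity, and it applies to all multigraphs. Iterating the same lemma gives the Kosti\'c--Yan bijections with spanning forests and shows that they carry the reversed sum to external activity.
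\end{abstract}

\section{Introduction}

A sequence $(b_1,\dots,b_n)$ of nonnegative integers is a parking function if, for each $i$, its $i$th smallest term is less than $i$. These sequences go back to the work of Konheim and Weiss \cite{KW} on hashing. They are as numerous as the labeled trees on $n+1$ vertices, and by a theorem of Kreweras \cite{Kr} the reversed sum $\binom n2-\sum_i b_i$ is distributed like the number of inversions of such a tree.

Postnikov and Shapiro \cite{PS} attached parking functions to any graph $G$ with a distinguished vertex, the complete graph giving the classical ones. Counted by reversed sum, the $G$-parking functions of a connected graph yield the specialization $t_G(1,y)$ of the Tutte polynomial. This is a theorem of Merino \cite{Me}, who stated it for chip-firing; Cori and Le Borgne \cite{CL} proved it bijectively.

To obtain both variables, Kosti\'c and Yan \cite{KY} introduced $G$-multiparking functions, which may have several roots, and expressed $t_G(1+x,y)$ as a sum over these functions \cite[Theorem 4.6]{KY}. Their argument has four stages. They construct two algorithms between multiparking functions and spanning forests and, using an extended burning criterion, prove them to be inverse bijections. They classify the edges whose removal leaves the function of a forest unchanged. They count these edges in terms of the function. Finally, they identify one of the classes with the externally active edges of breadth-first search, by a criterion of Spencer \cite{Sp}. They also indicate a variant that uses the neighbors-first search of Gessel and Sagan \cite{GS}. We know of no other proof. The generalization in \cite{CHMY} is built on the same algorithms, and the recent application \cite{CJM} recalls the same derivation.

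The aim of this paper is to replace all four stages by one short induction. We take an edge from the least vertex to a vertex $v$. If the function vanishes at $v$, we contract the edge; otherwise we delete it and lower the value at $v$ by one. For functions with one root this step is not new. Induction on an edge at the distinguished vertex is the method of Merino \cite{Me}, and these two maps appear in Chang, Ma and Yeh \cite[\S3]{CMY}. The latter authors stay with connected graphs and obtain a different expression for $t_G(x,y)$. In it $x$ counts ``bridge vertices,'' which are defined through the algorithms of \cite{KY} and must be followed through the induction.

What we add is the observation that, for multiparking functions, the record of a root responds to deletion and contraction exactly as a finite value does. We may therefore let the graph become disconnected. Bridges then need no separate treatment, and a factor $x$ appears whenever the least vertex has lost all its neighbors.

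Throughout, $G=(V,E)$ is a finite graph whose vertex set is totally ordered. We allow loops, multiple edges, and $V=\emptyset$. For $v\in U\subseteq V$, let $\outdeg_U(v)$ be the number of edges joining $v$ to $V\setminus U$. Let $\mathbb N=\{0,1,2,\dots\}$.

\begin{defn}\label{def:mp}
Given $f:V\to\mathbb N\cup\{\infty\}$, call a nonempty set $U\subseteq V$ \emph{blocked} if $f(u)\ge\outdeg_U(u)$ for all $u\in U$. Call $v$ a \emph{root} if $f(v)=\infty$. Then $f$ is a \emph{$G$-multiparking function} if the least vertex of every blocked set is a root.
\end{defn}

This is the definition of \cite{KY}, where blocked sets are the sets with no ``well-behaved'' vertex. We write $\MP_G$ for the set of these functions. It is finite, because $\{v\}$ can be blocked only when $v$ is a root. For $f\in\MP_G$, the \emph{record} of a root $v$ is
\begin{equation}\label{eq:rec}
\rec(v)=\min\{\outdeg_U(v): U\text{ is blocked and }\min U=v\}.
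\end{equation}
The minimum exists since $\{v\}$ is blocked. If $r(f)$ is the number of roots and $\Rec(f)$ is the sum of their records, the \emph{reversed sum} of $f$ is
\[
\rsum(f)=|E|-|V|+r(f)-\Rec(f)-\sum_{v:\,f(v)\ne\infty}f(v).
\]
The record is described in two ways in \cite[\S4.2]{KY}, by \eqref{eq:rec} and by a processing order. We use the first description and will derive the second from it.

Section 2 contains the whole proof of the Kosti\'c--Yan formula. The later sections show that the bijective results of \cite{KY} are not lost by this approach. In \S3 we unwind the induction into a family of bijections with spanning forests. In \S4 we check that the family includes the bijections of \cite{KY} for all choice functions, and we read off the connection with external activity.

\section{Multiparking functions and the Tutte polynomial}

\subsection{Reduction at the least vertex}

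For $f\in\MP_G$ define the \emph{weight} $\hat f(v)$ to be $\rec(v)$ if $v$ is a root, and $f(v)$ otherwise. Then
\begin{equation}\label{eq:rsum}
\rsum(f)=|E|-|V|+r(f)-\sum_{v\in V}\hat f(v).
\end{equation}

Suppose $V\neq\emptyset$ and let $s=\min V$. The set $V$ is always blocked, so $s$ is a root of weight $0$ for every $f\in\MP_G$. Once $f(s)=\infty$, the sets containing $s$ impose no further condition in Definition \ref{def:mp}, and they play no part in the records of the other roots. Thus \emph{only the blocked sets avoiding $s$ need to be considered}.

When an edge $e$ joining $s$ to a vertex $v\ne s$ is contracted, the merged vertex of $G/e$ keeps the name $s$. All other edges are retained, possibly as loops or parallel edges.

\begin{lemma}\label{lem:reduce}
The following maps $f\mapsto f'$ are bijections. In \textup{(a)} and \textup{(b)}, $e$ is an edge joining $s$ to a vertex $v\neq s$.
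\begin{enumerate}
\item[\textup{(a)}] Restriction, from $\{f\in\MP_G: f(v)=0\}$ to $\MP_{G/e}$.
\item[\textup{(b)}] Subtraction of $1$ from $f(v)$, where $\infty-1=\infty$, from $\{f\in\MP_G: f(v)>0\}$ to $\MP_{G-e}$.
\item[\textup{(c)}] Restriction, from $\MP_G$ to $\MP_{G-s}$, provided that every edge at $s$ is a loop.
\end{enumerate}
Every remaining vertex keeps its weight, except that in \textup{(b)} the weight of $v$ drops by $1$.
\end{lemma}

\begin{proof}
Apply each map to all functions $f:V\to\mathbb N\cup\{\infty\}$ that have $f(s)=\infty$ and satisfy the stated condition on $f(v)$, if any. On this larger domain the map is injective, and its image contains all multiparking functions of the smaller graph. So the bijections follow if $f$ and $f'$ have the same blocked sets avoiding $s$. Let $\emptyset\ne U\subseteq V\setminus\{s\}$.

(a) If $v\in U$, then $e$ gives $\outdeg_U(v)\ge1>f(v)$, so $U$ is not blocked. If $v\notin U$, neither the values nor the outdegrees on $U$ change.

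(b) In the inequality $f(u)\ge\outdeg_U(u)$, where $u\in U$, both sides drop by $1$ if $u=v$, and neither changes if $u\ne v$.

(c) No edge joins $U$ to $s$, so neither the values nor the outdegrees on $U$ change.

Hence the blocked sets agree. The weight of a remaining vertex $u\neq s$ is either its value or a minimum of its outdegrees in these sets. We have just seen that all these numbers drop by $1$ when $u=v$ in (b), and are unchanged otherwise.
\end{proof}

\subsection{The expression for the Tutte polynomial}

We identify a spanning subgraph $H$ of $G$ with its edge set, and write $c(H)$ for its number of components. We take the subgraph expansion as the definition of the Tutte polynomial (see \cite{Bi}); the derivation in \cite{KY} starts from it too. It reads
\[
x^{c(G)}\,t_G(1+x,y)=Z_G,\qquad\text{where}\quad
Z_G=\sum_{H\subseteq E}x^{c(H)}(y-1)^{|H|-|V|+c(H)}.
\]

\begin{thm}[Kosti\'c--Yan]\label{thm:main}
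For every graph $G$,
\[
x^{c(G)}\,t_G(1+x,y)=\sum_{f\in\MP_G}x^{r(f)}y^{\rsum(f)}.
\]
In particular, if $G$ is connected and has $n$ vertices, then
\[
t_G(1+x,y)=y^{|E|-n}\sum_{f\in\MP_G}x^{r(f)-1}\,
y^{\,r(f)-\Rec(f)-\sum_{v:\,f(v)\ne\infty}f(v)}.
\]
\end{thm}

\begin{proof}
Let $M_G=\sum_f x^{r(f)}y^{\rsum(f)}$. We prove $M_G=Z_G$ by induction on $|V|+|E|$. If $V=\emptyset$, both are $1$. Otherwise let $s=\min V$.

Suppose some edge $e$ at $s$ is not a loop. In Lemma \ref{lem:reduce}(a), $|E|$ and $|V|$ drop by $1$, and the lost vertex is a non-root of weight $0$. In (b), $|E|$ and the total weight drop by $1$. By \eqref{eq:rsum}, both maps preserve $\rsum$ as well as $r$. This gives the first of the identities
\[
M_G=M_{G/e}+M_{G-e},\qquad Z_G=Z_{G/e}+Z_{G-e}.
\]
For the second, separate the subgraphs $H$ that contain $e$ from those that do not, and note that contracting $e\in H$ changes neither $c(H)$ nor $|H|-|V|$.

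Suppose instead that the only edges at $s$ are $\ell\ge0$ loops. In Lemma \ref{lem:reduce}(c), $|V|$ and $r$ drop by $1$, $|E|$ drops by $\ell$, and the total weight is unchanged. This gives the first of the identities
\[
M_G=xy^{\ell}M_{G-s},\qquad Z_G=xy^{\ell}Z_{G-s}.
\]
For the second, $s$ forms a component of every $H$, and each loop contributes a factor $1+(y-1)$. In either case the induction hypothesis gives $M_G=Z_G$.
\end{proof}

To illustrate, here are the seven multiparking functions of the triangle on $\{1,2,3\}$, with the entries for vertex $1$ omitted.
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|c|c|}
\hline
values & $0,0$ & $0,1$ & $0,\infty$ & $1,0$ & $\infty,0$ & $\infty,1$ & $\infty,\infty$\\ \hline
weights & $0,0$ & $0,1$ & $0,2$ & $1,0$ & $2,0$ & $1,1$ & $1,2$\\ \hline
term & $xy$ & $x$ & $x^2$ & $x$ & $x^2$ & $x^2$ & $x^3$\\ \hline
\end{tabular}
\end{center}
For $e=\{1,2\}$, the first three terms add up to $M_{G/e}=x(1+x+y)$, and the last four to $M_{G-e}=x(1+x)^2$.

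\section{Bijections with spanning forests}

The induction above consists of repeating the following steps, starting from $K=G$, until $K$ has no vertices. At each step $s$ denotes the least vertex of the current graph $K$.

\medskip
\noindent{\bf Algorithm R.}
\begin{itemize}
\item {\bf Edge step.} If some edge at $s$ is not a loop, select such an edge $e$, and replace $K$ by either $K/e$ or $K-e$. The end of $e$ other than $s$ is its \emph{far end}.
\item {\bf Vertex step.} Otherwise remove $s$ together with its loops.
\end{itemize}

Fix a \emph{strategy}, that is, a rule that selects $e$ as a function of the preceding steps. The only freedom left lies in the decisions to contract or delete. A complete execution is called a \emph{run}. A run $\rho$ divides $E$ into the set $F_\rho$ of contracted edges, the set $D_\rho$ of deleted edges, and the set $L_\rho$ of edges removed as loops.

Each contraction attaches one new vertex to the tree that has been shrunk to $s$. Hence $F_\rho$ is a spanning forest of $G$, and the vertices removed in vertex steps are the least vertices of its trees. Each edge of $L_\rho$ has both ends in one tree.

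A spanning subgraph $H$ \emph{produces} a run by the rule: contract $e$ if and only if $e\in H$. The next proposition is an instance of the familiar partition of subgraphs by a deletion--contraction tree; see Crapo \cite{Cr}, Gordon and McMahon \cite{GM}, Courtiel \cite{Co} and, for intervals indexed by forests, Gessel and Sagan \cite{GS}.

\begin{prop}\label{prop:interval}
A spanning subgraph $H$ produces $\rho$ if and only if $F_\rho\subseteq H\subseteq F_\rho\cup L_\rho$. The map $\rho\mapsto F_\rho$ is a bijection from runs to spanning forests of $G$.
\end{prop}

\begin{proof}
The subgraph $H$ agrees with all decisions of $\rho$ exactly when it contains $F_\rho$ and misses $D_\rho$. Thus the stated intervals partition the set of spanning subgraphs. Every edge of $L_\rho$ closes a cycle with $F_\rho$, so $F_\rho$ is the only forest in its interval.
\end{proof}

A function $f\in\MP_G$ also produces a run: contract $e$ if and only if the current value at its far end is $0$, and update the function after each step as in Lemma \ref{lem:reduce}. For this run $\rho$, put $\Phi(f)=F_\rho$. For functions with one root, edge-by-edge constructions of this kind appear in \cite{CL,PYY,Fr}.

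\begin{thm}\label{thm:bij}
For every strategy, $\Phi$ is a bijection from $\MP_G$ to the set of spanning forests of $G$. If $f$ produces $\rho$, then
\begin{enumerate}
\item[\textup{(i)}] the roots of $f$ are the least vertices of the trees of $\Phi(f)$;
\item[\textup{(ii)}] $\hat f(v)$ is the number of edges of $D_\rho$ with far end $v$;
\item[\textup{(iii)}] $\rsum(f)=|L_\rho|$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider an initial segment of a run, ending at the graph $K$. By Lemma \ref{lem:reduce}, applied once for each step, the functions whose runs begin with this segment are in bijection with $\MP_K$. The graph with no vertices has exactly one multiparking function. So each run is produced by exactly one $f$, and $\Phi$ is a bijection by Proposition \ref{prop:interval}.

A vertex $v$ disappears either in a contraction, as a non-root, or in a vertex step, as a root. In both cases its weight is then $0$. Earlier steps do not affect whether $v$ is a root, and they change its weight only by subtracting $1$ for each deletion with far end $v$. This proves (i) and (ii). Consequently $|V|-r(f)=|F_\rho|$ and $\sum_v\hat f(v)=|D_\rho|$, and \eqref{eq:rsum} gives (iii).
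\end{proof}

\section{Examples and external activity}

In the examples $G$ is simple, as in \cite{KY}. Each tree of a forest is rooted at its least vertex, and $v^p$ denotes the parent of $v$.

\medskip
\noindent{\bf Example 1.} Choice functions.

Algorithm A of \cite{KY}, which extends the construction of Chebikin and Pylyavskyy \cite{CP}, grows a forest and keeps a set $Q$ of vertices that are visited but not yet processed. Whenever $Q$ is empty, the least unvisited vertex is put into it. A \emph{choice function} $\gamma$ picks the next vertex $u\in Q$ to be processed, given $Q$ and the current forest. Each unvisited neighbor of $u$ is then joined to $u$ and put into $Q$ if its value is $0$, and has its value lowered by $1$ otherwise. After this $u$ leaves $Q$. (The algorithm also lowers values inside $Q$, but that has no effect on the forest.)

This is Algorithm R with the following strategy: while $u$ is being processed, select the edges from $u$ to unvisited vertices, in increasing order of their far ends. Indeed, the non-loop edges at $s$ are exactly the edges from $Q$ to unvisited vertices that have not yet been selected. When none is left, the current tree is complete, and both procedures go on to the least unvisited vertex. So Theorem \ref{thm:bij} shows that Algorithm A is a bijection for every $\gamma$.

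Let $\prec$ be the order in which the vertices are processed. It can be computed from $F=\Phi(f)$, since $F$ produces the same run $\rho$ as $f$. An edge $\{u,v\}$ with $u\prec v$ is selected if and only if $v$ is still unvisited when the processing of $u$ begins, and then $v$ is its far end. So the edge is deleted if $v$ is a root or $u\prec v^p$, is contracted if $u=v^p$, and lies in $L_\rho$ if $v^p\prec u$. Theorem \ref{thm:bij}(ii) becomes
\begin{align*}
f(v)&=\#\{u:\{u,v\}\in E,\ u\prec v^p\} &&\text{if $v$ is not a root},\\
\rec(v)&=\#\{u:\{u,v\}\in E,\ u\prec v\} &&\text{if $v$ is a root}.
\end{align*}
The first line is the rule of Algorithm B in \cite{KY}, which is therefore inverse to Algorithm A \cite[Theorem 2.5]{KY}. The second is the description of the record by a processing order. The set $L_\rho$ consists of the edges called $F$-redundant of type 3 in \cite{KY}.

\medskip
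\noindent{\bf Example 2.} Breadth-first search.

Let $\gamma$ pick the vertex that has been in $Q$ longest. The run produced by a subgraph $H$ then contracts precisely the edges of its breadth-first search forest $BFS(H)$. An edge $e\notin F$ is \emph{BFS-externally active} for a spanning forest $F$ if $BFS(F\cup\{e\})=F$. By Proposition \ref{prop:interval}, the active edges of $F_\rho$ are those of $L_\rho$. Hence $\Phi(f)$ has $r(f)$ trees and $\rsum(f)$ BFS-externally active edges, as found in \cite[\S4.3]{KY}.

\medskip
\noindent{\bf Example 3.} Depth-first search.

Among the vertices of the current tree that meet a selectable edge, take the one most recently attached, and select its selectable edge with the greatest far end. The run produced by $H$ now performs the greatest-neighbor depth-first search of $H$. By the argument of Example 2, $\Phi$ carries the reversed sum to the external activity that Gessel and Sagan \cite{GS} define from this search. For functions with one root, this is the bijection of Perkinson, Yang and Yu \cite{PYY}.

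\medskip
\textsc{Remark}. As in \cite[\S3]{KY}, the bijections extend to digraphs. There $\outdeg_U(v)$ counts arcs from $v$ to $V\setminus U$, and each tree of a forest must be directed toward its least vertex. Select only arcs entering $s$ from other vertices. When there are none, remove $s$, and put the arcs removed with it into $L_\rho$. The proofs of Lemma \ref{lem:reduce} and Theorem \ref{thm:bij} are unchanged. In Proposition \ref{prop:interval} we must check again that adding a nonempty subset of $L_\rho$ to $F_\rho$ cannot give a forest of the required kind. If it did, each added arc would start at a root of $F_\rho$, since all other vertices already have an outgoing arc. An arc of $L_\rho$ ends in its own tree or in a later one, and the first possibility would create a cycle. So the added arcs would lead to trees with ever larger roots, and a component containing one of them would not be directed toward its least vertex.

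\end{document}
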